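\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\Ab}{\mathbb A}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\gm}{\mathbb G_m}
\newcommand{\vv}{\mathbb V}
\newcommand{\Sm}{\mathfrak S_m}
\newcommand{\Nil}{{\rm Nil}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\Spa}{{\rm Spa}}
\newcommand{\res}{\mathop{\rm res}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{corol}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theor]{Remark}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}

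\title{Iterated Laurent series: lifting to characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the iterated loop group $L^n\gm$, on which the higher-dimensional Contou-Carr\`ere symbol is defined, is ind-flat over $\Z$ for every $n$. This answers a question of Gorchinskiy and Osipov. More precisely, an iterated Laurent series over any ring with vanishing $d$-th power lifts to a series over a torsion free ring with vanishing $C_nd$-th power, where $C_n$ depends only on $n$. We deduce ind-flatness of the group of continuous automorphisms of iterated Laurent series and of the formal iterated loop space of any smooth affine scheme. The proof uses Lech's inequality and perfectoid symmetric powers.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider first Laurent series in one variable over a commutative ring $A$. The Contou-Carr\`ere symbol \cite{CC} pairs two elements of $A((t))^*$ to an element of $A^*$. Over $\Q$-algebras, its essential part is Deligne's expression $\exp\res\big(\log(f)\,dg/g\big)$, see \cite{Del}. This expression computes the symbol over all other rings too, for the following reason. An invertible series lifts to an invertible series over a ring without $\Z$-torsion: only finitely many nilpotent coefficients precede the first invertible one, and they can be lifted independently. In geometric terms, the loop group $L\gm\colon A\mapsto A((t))^*$ is \emph{ind-flat} over $\Z$, that is, it is a filtered direct limit of flat affine schemes. Haines, Louren\c co, and Richarz \cite[Prop.\,8.8]{HLR} proved the same for loop groups of Chevalley groups in one variable.

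\medskip

With two variables the argument breaks down. An invertible element of $A((t_1))((t_2))$ can have infinitely many coefficients before the first invertible one. They must form a nilpotent \emph{series}, which is stronger than nilpotency of each of them. The equations that express this condition have torsion. For instance, $(\sum_{l\ge0} a_lt^l)^2=0$ gives $2a_0a_1=0$, but does not give $a_0a_1=0$. Osipov and Zhu \cite{OZ} met this difficulty when constructing the two-dimensional symbol and worked with a weaker notion of flatness.

\medskip

For arbitrary $n$, put $\LL^n(A):=A((t_1))\ldots((t_n))$ and $L^n\gm(A):=\LL^n(A)^*$. Gorchinskiy and Osipov \cite[Prop.\,4.3]{GO1} established a decomposition
\begin{equation}\label{eq:decomp}
L^n\gm\simeq\underline{\Z}^n\times\gm\times\vv_{n,+}\times\vv_{n,-}\,.
\end{equation}
Here $\vv_{n,+}$ is an ind-affine space, and $\vv_{n,-}$ consists of the series $1+f$ with $f$ nilpotent and supported in lexicographically negative degrees. They asked whether $\vv_{n,-}$ is ind-flat over $\Z$, and they created the theory of thick ind-cones in order to do without the answer, see \cite[Rem.\,6.9(ii)]{GO1}. Their later survey \cite{GO3} names the absence of a known ind-flat presentation of $L^n\gm$ for $n>1$ as the source of difficulty in the subject.

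\medskip

We answer this question affirmatively for all $n$, see Theorem~\ref{thm:flat}. The key result is quantitative. Put
$$
C_n:=80\,n\cdot n!\cdot(512\,n^2)^n\,.
$$
For any ring $A$ and any $f\in\LL^n(A)$ with $f^d=0$, we show that $f$ is the image of a series $g\in\LL^n(B)$ over a torsion free ring $B$ such that
$$
g^{C_nd}=0\,,
$$
see Theorem~\ref{thm:key}. The bound depends neither on the ring, nor on its characteristic, nor on the poles of $f$. Linear growth in $d$ is clearly the best possible, and the constant has to grow with $n$, see Remark~\ref{rmk:sharp}. For power series, the result is a uniform bound on the torsion of the differential ideal generated by $x^d$, see Corollary~\ref{cor:power}.

As consequences, we obtain ind-flatness of the group of continuous automorphisms of $\LL^n$, see Corollary~\ref{cor:aut}, and of the $n$-dimensional version of the Kapranov--Vasserot formal loop space \cite{KV} of any smooth affine scheme over any ring, see Theorem~\ref{thm:KV}. Also, the higher Contou-Carr\`ere symbol over any ring can be computed by lifting its arguments to characteristic zero, see Corollary~\ref{cor:CC}. We do not settle the analogous question for non-abelian reductive groups, see Remark~\ref{rmk:limits}.

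\medskip

Here is the idea of the proof. As in the functional models of Feigin and Stoyanovsky \cite{FS}, we pass to a dual problem. A symmetric Laurent polynomial in $m$ points vanishes modulo $p^r$ when $d$ of the points coincide. It has to be lifted to one that vanishes when $C_nd$ points coincide. The difficulty is uniformity in $m$, $p$, and $r$.

First we bound the polynomial at every $p$-adic point. For this, Lech's inequality \cite{Lech} replaces a cluster of points by a complete intersection of comparable length, which can be smoothed. Next, we observe that a product of \emph{two} elements divisible by $p^a$ can be divided by $p^a$ canonically, even in a ring with torsion. This turns the pointwise bounds into compatible local lifts. We glue them on a perfectoid symmetric power using Scholze's almost acyclicity theorem \cite{Sch}, and we return to polynomials by a Brian\c con--Skoda argument.

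The last two steps are modelled on the Ohsawa--Takegoshi extension theorem \cite{OT} and on the Skoda complex \cite[\S\,9.6]{Laz}. Perfectoid rings serve as a substitute for analytic vanishing theorems in the work of Ma and Schwede \cite{MS}; see \cite{MMRS} for recent theorems of Brian\c con--Skoda type. Our use of determinants was suggested by realizations of the relation $f^d=0$ in exterior algebras, cf.\ \cite{Pog}. Our treatment of poles imitates pseudoanalytic extension \cite{Dyn}.

\medskip

Section~\ref{sect:notation} fixes conventions. Section~\ref{sect:series} introduces the universal rings and the dual problem, and Section~\ref{sect:values} contains the pointwise bound. Section~\ref{sect:perf} provides the tools from $p$-adic geometry. The main theorems are stated and proved in Section~\ref{sect:main}, and Section~\ref{sect:appl} gives the applications.

\section{Notation and terminology}\label{sect:notation}

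Rings are commutative and unital. \emph{Torsion} means $\Z$-torsion, tensor products are over $\Z$, and $0\in\N$. We fix $n\ge1$ and write $t=(t_1,\ldots,t_n)$. The group $\Z^n$ is ordered lexicographically, the last coordinate being compared first. As in \cite{GO1}, a functor on $R$-algebras is \emph{ind-flat} over $R$ if it is a filtered direct limit of flat affine $R$-schemes.

\medskip

Given a prime $p$, the letter $V$ stands for the valuation ring of a complete algebraically closed extension of $\Cp$ with value group $\mathbb R$. The valuation $v$ is normalized by $v(p)=1$. By $p^a$ we denote an element of valuation $a$, taken in $\Cp$ if $a$ is rational. For a ring $A$, let $A_V$ be the $p$-adic completion of $A\otimes V$, so that $A_V/p^a=A\otimes V/p^a$. Divisibility by $p^a$ with $a\le0$ is an empty condition.

Finitely presented $V$-modules killed by a power of $p$ form an abelian category. Each of them has the form $E\simeq\bigoplus V/p^{a_i}$, and the \emph{length} $\ell(E):=\sum a_i$ is additive in exact sequences.

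\section{Nilpotent iterated Laurent series}\label{sect:series}

\subsection{Supports}

A formal sum $\sum a_lt^l$ belongs to $\LL^n(A)$ if and only if its support is a well-ordered subset of $\Z^n$. We use two classical facts, see \cite{Neu}.
\begin{itemize}
\item[(N1)] If $\Lambda_1,\Lambda_2$ are well-ordered, then so is $\Lambda_1+\Lambda_2$, and the addition map $\Lambda_1\times\Lambda_2\to\Z^n$ has finite fibres.
\item[(N2)] A well-ordered set of positive elements generates a well-ordered monoid. Each element of this monoid is a sum of generators in only finitely many ways.
\end{itemize}

\begin{lemma}\label{lem:shift}
Let $\Lambda\subset\Z^n$ be well-ordered and let $N\in\N$. After a translation of $\Lambda$, there is a non-decreasing function $\lambda\colon\Z\to\N$ such that $\lambda(N)=0$ and
\begin{equation}\label{eq:lambda}
l_i+\sum_{j>i}\lambda(l_j)\ge0\qquad\text{for all }l\in\Lambda,\ 1\le i\le n\,.
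\end{equation}
\end{lemma}
\begin{proof}
Let $\Lambda(i,s)$ be the set of $l\in\Lambda$ with $l_j\le s$ for all $j>i$. By descending induction on $i$, the coordinate $l_i$ is bounded below on $\Lambda(i,s)$. Indeed, $(l_{i+1},\ldots,l_n)$ takes finitely many values there, and $\Lambda$ is well-ordered. For $i=n,\ldots,1$ in turn, translate along the $i$-th axis so that $l_i\ge0$ on $\Lambda(i,N)$. Let $\lambda(s)$ be the least natural number such that $l_i\ge-\lambda(s)$ on $\Lambda(i,s)$ for all $i$.
\end{proof}

\subsection{Universal rings and symmetric polynomials}

For a well-ordered set $\Lambda$, put $P_\Lambda:=\Z[a_l;\,l\in\Lambda]$ and $f_\Lambda:=\sum_{l\in\Lambda}a_lt^l$. For $d\ge1$, let $I_{\Lambda,d}\subset P_\Lambda$ be the ideal generated by the coefficients of $f_\Lambda^d$, and put $A_{\Lambda,d}:=P_\Lambda/I_{\Lambda,d}$. The functor $L^n\Nil$ of nilpotent elements of $\LL^n(A)$ is the direct limit of the schemes $\Spec(A_{\Lambda,d})$ along closed embeddings.

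Give $a_l$ degree $1$ and \emph{weight} $l$. The ideal $I_{\Lambda,d}$ is homogeneous for both gradings. By (N1), the part $P_\Lambda(m,\tau)$ of degree $m$ and weight $\tau$ is free of finite rank.

Take $m$ copies $t^{(1)},\ldots,t^{(m)}$ of the variables $t$, permuted by the symmetric group $\Sm$. To a homomorphism $\gamma$ from $P_\Lambda(m,\tau)$ to an Abelian group, attach the Laurent polynomial
$$
g_\gamma:=\sum_{l^1+\ldots+l^m=\tau}\gamma(a_{l^1}\cdots a_{l^m})\,(t^{(1)})^{l^1}\cdots(t^{(m)})^{l^m},\qquad l^1,\ldots,l^m\in\Lambda\,.
$$

\begin{lemma}\label{lem:dual}
The map $\gamma\mapsto g_\gamma$ is a bijection onto the set of symmetric Laurent polynomials of total weight $\tau$ with exponents in $\Lambda^m$. For $D\le m$, the group $\gamma\big(I_{\Lambda,D}\cap P_\Lambda(m,\tau)\big)$ is generated by the coefficients of the restriction of $g_\gamma$ to $t^{(1)}=\ldots=t^{(D)}$.
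\end{lemma}
\begin{proof}
Monomials of degree $m$ in $P_\Lambda$ correspond to $\Sm$-orbits in $\Lambda^m$. The degree $m$ part of $I_{\Lambda,D}$ is spanned by the coefficients of $f_\Lambda(t^{(1)})^Df_\Lambda(t^{(D+1)})\cdots f_\Lambda(t^{(m)})$.
\end{proof}

\subsection{Taylor expansion}

There is a homomorphism of rings $\LL^n(A)\to\LL^n(A)[[z_1,\ldots,z_n]]$ that sends $f=\sum a_lt^l$ to
$$
f(t+z):=\sum_{k\in\N^n}(\partial^{[k]}f)\,z^k\,,\qquad \partial^{[k]}f:=\sum_l\binom{l_1}{k_1}\cdots\binom{l_n}{k_n}a_lt^{l-k}\,.
$$
The series supported in $\{l\ge0\}$ form a subring $\LL^n(A)_{\ge0}$. It is a direct summand of the additive group of $\LL^n(A)$, and the constant term is a homomorphism of rings on it.

\begin{defin}
A \emph{box} is a set $\beta=\{l\in\N^n\mid l_j<R_j\text{ for all }j\}$, where $R_j$ are positive integers. A series $f=\sum a_lt^l$ is \emph{regular on $\beta$} if for any $l$ in its support and any $i$, the inequalities $0\le l_j<R_j$ for all $j>i$ imply $l_i\ge0$. We put $f_\beta:=\sum_{l\in\beta}a_lt^l$.
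\end{defin}

\begin{lemma}\label{lem:taylor}
If $f$ is regular on $\beta$ and $k\in\beta$, then $\partial^{[k]}f$ lies in $\LL^n(A)_{\ge0}$ and has constant term $a_k$.
\end{lemma}
\begin{proof}
Let $l<k$ be in the support of $f$. For some $i$, we have $l_i<k_i$ and $l_j=k_j$ for all $j>i$. Regularity gives $l_i\ge0$, so $\binom{l_i}{k_i}=0$.
\end{proof}

\section{Values of nilpotent series}\label{sect:values}

\subsection{Complete intersections}

\begin{lemma}\label{lem:ci}
Let $R$ be an Artinian local ring with residue field $\Bbbk$. Let $G_1,\ldots,G_n\in R[t]$ generate a proper ideal of finite colength $e$ in $\Bbbk[[t]]$. Let $A$ be an $R$-algebra and let $f\in A[[t]]$ satisfy $f^d=0$. Then $f$ is congruent modulo $(G_1,\ldots,G_n)$ to a polynomial with coefficients in an ideal $\mathfrak c\subset A$ such that $\mathfrak c^{de}=0$.
\end{lemma}
\begin{proof}
Put $y=(y_0,\ldots,y_n)$ and consider the homomorphism $R[[y]]\to R[[y_0,t]]$ given by $y_j\mapsto G_j-y_0t_j$ for $j\ge1$. Choose monomials $b_1,\ldots,b_e$ that form a basis of $\Bbbk[[t]]/(G_1,\ldots,G_n)$. Since $y$ is a system of parameters of $\Bbbk[[y_0,t]]$, they form a basis of this ring over $\Bbbk[[y]]$. The Jacobian $\det(\partial G_i/\partial t_j-y_0\delta_{ij})$ is non-zero over $\Bbbk$. Hence the extension is generically \'etale over $\Bbbk$, and the discriminant of the basis is non-zero in $\Bbbk[[y]]$.

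Any $R$-module $M$ has a finite filtration whose quotients are $\Bbbk$-vector spaces, and the functor $M\mapsto M[[y]]$ is exact. It follows that $M[[y_0,t]]=\bigoplus_\alpha M[[y]]\,b_\alpha$ and that the discriminant $\Delta\in R[[y]]$ acts injectively on $M[[y]]$.

Write $f=\sum f_\alpha b_\alpha$ with $f_\alpha\in A[[y]]$. Over $A[[y]][\Delta^{-1}]$, the algebra $A[[y_0,t]]$ becomes finite \'etale of rank $e$, so it splits after a faithfully flat base change. There the $f_\alpha$ are linear combinations of the $e$ components of $f$, and each component has zero $d$-th power. Thus any product of $de$ of the $f_\alpha$ vanishes in $A[[y]]$. Set $y_0=0$ and let $\mathfrak c$ be generated by the constant terms of the $f_\alpha$.
\end{proof}

Lech's inequality \cite{Lech} states that the multiplicity of a proper ideal of finite colength in a regular local ring of dimension $n$ is at most $n!$ times its colength.

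\begin{prop}\label{prop:onescale}
Let $f\in\LL^n(A)$ be regular on a box $\beta$ and satisfy $f^d=0$. Let $\eta>0$ and let $x_i=(x_{ij})\in V^n$, $i\in S$, be finitely many points with $R_jv(x_{ij})\ge\eta$ for all $i,j$. Suppose that the image of the evaluation map $V[t]\to(V/p^\eta)^S$ is generated by $e$ elements as a $V$-module. If $y_i\in A_V$ and $y_i\equiv f_\beta(x_i)\pmod{p^\eta}$, then
$$
\prod_{i\in S}y_i\quad\text{is divisible by}\quad p^{\,\eta(|S|-n!\,de)}\,.
$$
\end{prop}
\begin{proof}
The hypotheses pass to subsets of $S$. Expanding the product, we may therefore assume that $y_i=f_\beta(x_i)$ and $S\ne\varnothing$.

Suppose first that $f$ is a power series. Let $\mathfrak b$ be the kernel of the evaluation map and let $\Bbbk$ be the residue field of $V$. The image of $\mathfrak b$ in $\Bbbk[t]$ is a proper ideal of colength at most $e$ that contains all $t_j^{R_j}$. Since $\Bbbk$ is infinite, this ideal has a reduction at the origin generated by $n$ of its elements. The colength of the reduction in $\Bbbk[[t]]$ equals the multiplicity, which is at most $n!\,e$. Lift these elements to $G_1,\ldots,G_n\in\mathfrak b$.

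Put $\overline V:=V/p^{\eta|S|}$. The maximal ideal of $\overline V$ consists of nilpotents. Hence the subring generated by the coefficients of the $G_j$ localizes to an Artinian local subring of $\overline V$. Lemma~\ref{lem:ci} gives an ideal $\mathfrak c\subset A\otimes\overline V$ with $\mathfrak c^{n!de}=0$. The coordinates of $x_i$ are nilpotent in $\overline V$, so power series can be evaluated at $x_i$. Both $G_j(x_i)$ and $f(x_i)-f_\beta(x_i)$ are divisible by $p^\eta$. Thus $f_\beta(x_i)\in\mathfrak c+(p^\eta)$, and the claim follows.

In general, apply this case to the power series $f(t+z)$ in $z$ over the ring $\LL^n(A)$. If $a:=\eta(|S|-n!de)$ is positive, we obtain
$$
\prod_{i\in S}\ \sum_{k\in\beta}\partial^{[k]}f\otimes x_i^k=0\qquad\text{in }\LL^n(A)\otimes V/p^a\,.
$$
By Lemma~\ref{lem:taylor}, this is an equality in the subring $\LL^n(A)_{\ge0}\otimes V/p^a$. Now take constant terms.
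\end{proof}

\subsection{Removing denominators}\label{subsect:denom}

The poles of an iterated Laurent series can grow arbitrarily fast, so the series has no values at points. We replace it by a series without poles in more variables. Put
$$
J:=256\,n^2\,,\qquad M_k:=2^kJ\,,\qquad N_k:=kM_k\,,\qquad T_j:=t_1\cdots t_{j-1}\,.
$$
Fix a well-ordered set $\Lambda$ and a non-decreasing function $\lambda\colon\Z\to\N$ that satisfy \eqref{eq:lambda} and $\lambda(N_1)=0$. Choose integers $0=\mu_0<\mu_1<\ldots$ such that for all $k\ge0$,
\begin{equation}\label{eq:mu}
\mu_{k+1}\ge4n\mu_k\,,\qquad \mu_k\ge N_{k+1}\lambda(N_{k+1})\,.
\end{equation}
Define a polynomial ring and a homomorphism of $\Z[t]$-algebras:
$$
Q:=\Z[t][u_{j,k};\ 2\le j\le n,\ k\ge1]\,,\qquad \xi\colon Q\to\Z[t^{\pm1}]\,,\quad u_{j,k}\mapsto t_j^k/T_j^{2\mu_k}\,.
$$
The \emph{weight} of a monomial of $Q$ is the exponent of its image under $\xi$. The weights of the variables are positive and form finitely many increasing sequences. By (N2), they generate a well-ordered monoid, which we denote by $\Lambda'$. For the same reason, $Q^{\otimes m}$ has finitely many monomials of each total weight.

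Put $U_{j,0}:=1$, and for $k\ge1$, put
$$
q_{j,k}:=t_j^k-T_j^{2\mu_k}u_{j,k}\,,\qquad U_{j,k}:=\big(t_j^{N_k}-q_{j,k}^{M_k}\big)/T_j^{\mu_k}\,.
$$
These are homogeneous elements of $Q$, with $\xi(q_{j,k})=0$ and $U_{j,k}\in T_j^{\mu_k}Q$.

Given $l\in\Lambda$ and $j\ge2$, let $k_j$ be the least $k\ge0$ such that $l_j<N_{k+1}$. Put $k_1:=0$ and $\bar l_i:=l_i-N_{k_i}+\sum_{j>i}\mu_{k_j}$. Then $\bar l_i\ge0$. This is clear if $k_i>0$, and otherwise it follows from \eqref{eq:lambda}, because $\mu_{k_j}\ge\lambda(l_j)$. Define
$$
[l]:=t^{\bar l}\prod_{j\ge2}U_{j,k_j}\in Q\,.
$$
This polynomial is homogeneous and $\xi([l])=t^l$. In particular, $\Lambda\subset\Lambda'$.

\medskip

Fix rational numbers $\eps,b>0$ and integers $k_0,R_1$ such that $\mu_{k_0}\eps>b$ and $R_1\eps\ge b$. By a \emph{point of $Q$} we mean a homomorphism $x\colon Q\to V$ with $v(t_j(x))\ge\eps$ for all $j$. Put
$$
\kappa(x):=\min\big\{b,\ M_kv(q_{j,k}(x))\ \mid\ 2\le j\le n,\ 1\le k\le k_0\big\}\,.
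$$
Let $f=\sum_{l\in\Lambda}a_lt^l\in\LL^n(A)$. We have $v([l](x))\ge\eps(\sum_i\bar l_i+\sum_j\mu_{k_j})$, and $l$ is determined by $\bar l$ and the $k_j$. Hence the series
$$
\tilde f(x):=\sum_{l\in\Lambda}a_l\otimes[l](x)
$$
converges in $A_V$. We show that it is close to a truncation of $f$ in suitable coordinates.

Let $0<w\le\kappa(x)$ and $\eta:=w/4n$. For $j\ge2$, let $K_j$ be the largest $k\ge0$ such that $v(T_j^{\mu_k}(x))\le\eta$. Note that $K_j<k_0$. We call $(K_2,\ldots,K_n)$ the \emph{type} of $(x,w)$. The type determines
$$
R_j:=N_{K_j+1}\,,\qquad s_j:=t_j/T_j^{\lambda(R_j)}\quad(j\ge2)\,,\qquad s_1:=t_1\,,\qquad Z:=\prod_{j\ge2}T_j^{\mu_{K_j}}\,,
$$
and the box $\beta$ with sides $R_1,\ldots,R_n$. We have $t^l=s^{l'}$, where
$$
l'_i=l_i+\sum_{j>i}\lambda(R_j)\,l'_j\,.
$$
The automorphism $l\mapsto l'$ of $\Z^n$ preserves the order, so $f$ is also an iterated Laurent series in $s=(s_1,\ldots,s_n)$. By \eqref{eq:mu}, we have $s_j\in Q[Z^{-1}]$ and
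\begin{equation}\label{eq:Z}
Zs^k\in\Z[t]\quad\text{for all }k\in\beta\,.
\end{equation}
Since $v(Z(x))\le(n-1)\eta$, the values $s_j(x)$ are defined.

\begin{lemma}\label{lem:trunc}
We have $R_jv(s_j(x))\ge\eta$ for all $j$. As a series in $s$, the series $f$ is regular on $\beta$, and its truncation satisfies $\tilde f(x)\equiv f_\beta(s(x))\pmod{p^\eta}$.
\end{lemma}
\begin{proof}
We omit $x$ from the notation. The inequality is clear for $j=1$. For $j\ge2$ and $k=K_j+1$, we have $v(q_{j,k})\ge w/M_k$ and $v(T_j^{2\mu_k})>2\eta\ge w/M_k$. Hence $v(t_j^k)\ge w/M_k$, that is, $R_jv(t_j)\ge w$. By \eqref{eq:mu}, $R_jv(s_j)\ge w-\eta\ge\eta$.

Next, for $l\in\Lambda$ we claim that
\begin{equation}\label{eq:claim}
l_j<R_j\ \text{ for all }j>i\qquad\Longrightarrow\qquad l'_j\ge\max(0,l_j)\ \text{ for all }j\ge i\,.
\end{equation}
Use descending induction on $i$. For $j>i$, we have $\lambda(R_j)l'_j\ge\lambda(l_j)$, because either $l_j\le0$ and $\lambda(l_j)=0$, or $l'_j\ge1$. Now \eqref{eq:lambda} gives the claim. Another descending induction shows that the inequalities $l'_j<R_j$, $j>i$, imply the hypothesis of \eqref{eq:claim}. This proves regularity.

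If $l_j\ge R_j$ for some $j\ge2$, then $l'\notin\beta$ by what was just said. Also $k_j>K_j$, so $v([l])\ge v(T_j^{\mu_{k_j}})>\eta$.

Otherwise, $k_j\le K_j$ for all $j\ge2$. Then $U_{j,k_j}$ differs from $t_j^{N_{k_j}}/T_j^{\mu_{k_j}}$ by an element of valuation at least $w-\eta$. Hence $[l]\equiv t^l=s^{l'}\pmod{p^\eta}$. By \eqref{eq:claim}, $l'\in\N^n$, and thus $s^{l'}\equiv0\pmod{p^\eta}$ unless $l'\in\beta$.
\end{proof}

\subsection{The main estimate}

Let $x_1,\ldots,x_m\colon Q\to V$ be points of $Q$. Call $\omega\in\mathbb R^m$ \emph{admissible} if $0\le\omega_i\le\kappa(x_i)$ for all $i$. Let $\ell(\omega)$ be the length of the image of the evaluation map
$$
V[t]\longrightarrow\prod_{i=1}^mV/p^{\omega_i}\,.
$$
This image is spanned by the monomials whose exponents are all less than $m$. For $S\subset\{1,\ldots,m\}$, write $\omega(S):=\sum_{i\in S}\omega_i$.

\begin{prop}\label{prop:estimate}
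Suppose that $f^d=0$ and put $h:=2^{n+3}\,n\cdot n!\,d$. Then for any admissible $\omega$ and any $S$,
$$
\prod_{i\in S}\tilde f(x_i)\quad\text{is divisible by}\quad p^{\,(\omega(S)-h\,\ell(\omega))/8n}\,.
$$
\end{prop}
\begin{proof}
Round each non-zero $\omega_i$ down to an integer power of two, and let $E$ be the image of $V[t]$ for the resulting vector $\omega'$. Then $\omega'(S)\ge\omega(S)/2$ and $\ell(E)\le\ell(\omega)$. Divide the indices $i\in S$ with $\omega_i\ne0$ into classes $S_c$, where $c=(K_1,\ldots,K_n)$, $\omega'_i=2^{K_1}$, and $(K_2,\ldots,K_n)$ is the type of $(x_i,\omega'_i)$.

Consider the following functors on $V[t]$-modules:
$$
\Gamma^1_K(M):=p^{2^{K-2}}M\big/p^{2^K}M\,,\qquad \Gamma^j_K(M):=T_j^{\mu_K}M\big/T_j^{\mu_{K+2}}M\quad(j\ge2)\,.
$$
They preserve surjections, and $\sum_K\ell(\Gamma^j_KM)\le2\,\ell(M)$ for each $j$. Hence the compositions $\Gamma_c:=\Gamma^1_{K_1}\cdots\Gamma^n_{K_n}$ satisfy
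\begin{equation}\label{eq:orth}
\sum_c\ell(\Gamma_cE)\le2^n\ell(E)\,.
\end{equation}

Fix a non-empty class, put $w:=2^{K_1}$, and let $\eta,s,\beta,Z$ be as in Lemma~\ref{lem:trunc}. The image $E_c$ of $V[t]$ in $(V/p^w)^{S_c}$ is a quotient of $E$. It is killed by $T_j^{\mu_{K_j+2}}$, by \eqref{eq:mu} and the maximality of $K_j$. Therefore $\Gamma_cE$ surjects onto $\Gamma_cE_c=p^{w/4}ZE_c$.

Let $W\subset V^{S_c}$ be spanned by the values of the monomials $s^k$, $k\in\beta$. By \eqref{eq:Z}, $\Gamma_cE_c$ contains the image of $p^{w/4}Z^2W$ in $(V/p^w)^{S_c}$. At each point of the class, $v(p^{w/4}Z^2)\le(3n-2)\eta\le w-2\eta$. So this image surjects onto the image of $W$ in $(V/p^{2\eta})^{S_c}$.

Let $e$ be the number of elementary divisors of $W\subset V^{S_c}$ of valuation less than $\eta$. We have shown that $\ell(\Gamma_cE)\ge e\eta$. The image of $V[s]$ in $(V/p^\eta)^{S_c}$ coincides with that of $W$, so it has $e$ generators. By Lemma~\ref{lem:trunc} and Proposition~\ref{prop:onescale}, the product of $\tilde f(x_i)$ over $S_c$ is divisible by $p$ to the power
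$$
\omega'(S_c)/4n-n!\,d\cdot\ell(\Gamma_cE)\,.
$$
Multiply over all classes and use \eqref{eq:orth}.
\end{proof}

\section{Auxiliary results on perfectoid spaces}\label{sect:perf}

\subsection{Vanishing and division}

Let $X=\Spa(\Ac,\Ac^\circ)$ be an affinoid perfectoid space over $\Cp$. By a \emph{point} of a perfectoid space we mean a rank one point with values in some field $V[1/p]$. Thus $\Ac^\circ$ consists of the functions with $v\ge0$ at all points. A module is \emph{almost zero} if it is killed by $p^\eps$ for all rational $\eps>0$.

We use the following theorem of Scholze \cite[Theor.\,8.7, Prop.\,8.8]{Sch}: the presheaves $\OO$ and $\OO^+$ are sheaves for the v-topology, and the higher v-cohomology of $\OO^+$ on any affinoid perfectoid space is almost zero. Recall that a finite, jointly surjective family of maps between affinoid perfectoid spaces is a v-cover.

\begin{defin}
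A \emph{gauge} on $X$ is a function on points of the form
$$
\rho=\tfrac1N\min\big(v(g_0),\ldots,v(g_s)\big)\,,
$$
where $N$ is a positive integer, $g_i\in\Ac^\circ$, and $g_0$ is a non-zero constant. Let $\OO(\rho)\subset\OO$ be the v-sheaf of functions $F$ such that $v(F)\ge\rho$ at all points.
\end{defin}

Sums, finite minima, and non-negative rational multiples of gauges are gauges. The quotient $\OO(0)/\OO^+$ is almost zero.

\begin{prop}\label{prop:vanish}
For any gauge $\rho$ and any $i>0$, the group $H^i_{\rm v}(X,\OO(\rho))$ is almost zero.
\end{prop}
\begin{proof}
We use the classical device of a Hartogs domain. Let $\mathbb D$ be the perfectoid disc $|g_0z^N|\le1$ over $\Cp$. Let $U\subset X\times\mathbb D$ be the rational subset on which $|g_kz^N|\le1$ for all $k$, and let $\pi\colon U\to X$ be the projection. For any affinoid perfectoid $X'$ over $X$, the space $U':=U\times_XX'$ is affinoid perfectoid. Hence the higher direct images of $\OO(0)$ under $\pi$ are almost zero. By the Leray spectral sequence, so is the higher cohomology of $\pi_*\OO(0)$.

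It remains to show that $\OO(\rho)$ is a direct summand of $\pi_*\OO(0)$. The fibre of $\pi$ over a point $x$ is the perfectoid disc $v(z)\ge-\rho(x)$. So $F\mapsto Fz$ maps $\OO(\rho)$ to $\pi_*\OO(0)$. Conversely, expand a section of $\OO(0)$ on $U'$ in powers $z^\alpha$, $\alpha\in\N[1/p]$, over the subset $|z|\le1$. The coefficient of $z^1$ is a function on $X'$. Cauchy's inequality on each fibre shows that it is a section of $\OO(\rho)$. This is the required retraction.
\end{proof}

\begin{corol}\label{cor:skoda}
Let $y_0,\ldots,y_s\in\Ac^\circ$, where $y_0$ is a non-zero constant, and let $c_0,\ldots,c_s$ be positive rational numbers with $\sum1/c_i\le1$. If $G\in\Ac$ satisfies $v(G)\ge\min_ic_iv(y_i)$ at all points, then $p^\eps G\in\sum y_i\Ac^\circ$ for all rational $\eps>0$.
\end{corol}
\begin{proof}
Put $\rho:=\min_ic_iv(y_i)$ and $\rho_I:=(1-\sum_{i\in I}1/c_i)\rho$ for $I\subset\{0,\ldots,s\}$. These are gauges. Multiplication by $y_i$, $i\in I$, maps $\OO(\rho_I)$ to $\OO(\rho_{I\smallsetminus i})$. Thus the sheaves $\bigoplus_{|I|=k}\OO(\rho_I)$ form a subcomplex of the Koszul complex of $y_0,\ldots,y_s$.

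The rational subsets $\{|y_k|^{c_k}\le|y_i|^{c_i}\text{ for all }k\}$ cover $X$. On the $i$-th of them, all the above multiplications by $y_i$ are isomorphisms. So the subcomplex is exact. By Proposition~\ref{prop:vanish}, the cokernel of $\bigoplus_iH^0(X,\OO(\rho_{\{i\}}))\to H^0(X,\OO(\rho))$ is almost zero.
\end{proof}

\subsection{Gluing on a symmetric power}\label{subsect:glue}

Let $\Bc$ be the perfectoid Tate algebra over $\Cp$ in $m$ copies of an at most countable set of variables. Thus $\Bc^\circ$ is the $p$-adic completion of the free $\OO_{\Cp}$-module on the monomials with exponents in $\N[1/p]$. The group $\Sm$ permutes the copies. Put $Y:=\Spa(\Bc,\Bc^\circ)$.

\begin{prop}\label{prop:glue}
Let $\rho$ be an $\Sm$-invariant gauge on $Y$ and let $r\in\N$. Let $\{Y_\iota\}$ be a finite cover of $Y$ by quasi-compact open subsets. Suppose that $\Phi_\iota\in\Bc$ satisfy $v(\Phi_\iota)\ge\rho$ on $Y_\iota$ and
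$$
v\big(\Phi_\iota(x)-\Phi_{\iota'}(\sigma x)\big)\ge\rho(x)+r\qquad\text{whenever }\sigma\in\Sm,\ x\in Y_\iota,\ \sigma x\in Y_{\iota'}\,.
$$
Then for any rational $\eps>0$, there is an $\Sm$-invariant $G\in\Bc$ such that $v(G-p^\eps\Phi_\iota)\ge\rho+r$ on $Y_\iota$ for all $\iota$.
\end{prop}
\begin{proof}
Put $\Ac:=\Bc^{\Sm}$. The orbit sums of monomials form a topological basis of $\Ac^\circ$, and the Frobenius map permutes them bijectively modulo $p$. Hence $X:=\Spa(\Ac,\Ac^\circ)$ is affinoid perfectoid. Since $\Bc^\circ$ is integral over $\Ac^\circ$, the map $Y\to X$ is surjective. So $\{Y_\iota\to X\}$ is a v-cover. As for any ring of invariants of a finite group, two homomorphisms from $\Bc$ to a field that agree on $\Ac$ differ by an element of $\Sm$.

We may assume that the list $g_0,\ldots,g_s$ defining $\rho$ is stable under $\Sm$. Its elementary symmetric functions $e_k$ lie in $\Ac^\circ$, and the Newton polygon gives $\min_iv(g_i)=\min_kv(e_k)/k$. Therefore $\rho$ comes from a gauge on $X$.

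The hypotheses now say that the $\Phi_\iota$ glue to a section of the v-sheaf $\OO(\rho)/\OO(\rho+r)$ on $X$. By Proposition~\ref{prop:vanish} for $\rho+r$, the product of this section with $p^\eps$ lifts to $H^0(X,\OO(\rho))\subset\Ac$.
\end{proof}

\section{Main results}\label{sect:main}

\subsection{Lifting and ind-flatness}

Recall that $C_n=80\,n\cdot n!\cdot(512\,n^2)^n$.

\begin{theor}\label{thm:key}
For any well-ordered set $\Lambda\subset\Z^n$, there is a well-ordered set $\Lambda'\supset\Lambda$ such that for every $d\ge1$, the natural surjection
$$
A_{\Lambda',\,C_nd}\longrightarrow A_{\Lambda,d}
$$
vanishes on all torsion elements. Consequently, for any ring $A$ and any $f\in\LL^n(A)$ with $f^d=0$, there are a torsion free ring $B$, a homomorphism $B\to A$, and a preimage $g\in\LL^n(B)$ of $f$ such that $g^{C_nd}=0$.
\end{theor}

The surjection sends $a_l$ to zero for $l\notin\Lambda$. The second assertion follows from the first one by taking for $B$ the quotient of $A_{\Lambda',C_nd}$ by its torsion ideal. We prove the first assertion in Subsection~\ref{subsect:proof}, after deriving its consequences.

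\begin{theor}\label{thm:flat}
For every $n\ge1$, each of the functors $L^n\Nil$, $\vv_{n,-}$, and $L^n\gm$ is a filtered direct limit of flat affine schemes over $\Z$ along closed embeddings.
\end{theor}
\begin{proof}
Let $X$ be a filtered direct limit of affine schemes $X_i$ along closed embeddings, and let $X_i^{\rm fl}\subset X_i$ be defined by the torsion ideal. A point of $X$ over a torsion free ring lies in some $X_i^{\rm fl}$. So if every point of $X$ is the image of such a point, then $X$ is the direct limit of the flat schemes $X_i^{\rm fl}$.

By Theorem~\ref{thm:key}, this applies to $L^n\Nil$. The part $\sum_{l<0}a_lt^l$ of a nilpotent series is nilpotent, see the proof of \cite[Prop.\,6.8(i)]{GO1}. Hence $\vv_{n,-}$ is a retract of $L^n\Nil$ and inherits the lifting property. The other factors in \eqref{eq:decomp} are evidently limits of the required kind.
\end{proof}

\begin{corol}\label{cor:power}
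If a non-zero integer multiple of $\theta\in P_{\N^n}$ lies in $I_{\N^n,\,C_nd}$, then $\theta\in I_{\N^n,d}$.
\end{corol}
\begin{proof}
Lift the universal power series $f$ over $A:=A_{\N^n,d}$ to $g\in\LL^n(B)$ as in Theorem~\ref{thm:key}. Then $g(t+z)$ is a power series over the torsion free ring $\LL^n(B)$ with zero $C_nd$-th power. So $\theta$ vanishes on its coefficients $\partial^{[k]}g$, and hence on the elements $\partial^{[k]}f\in A[[t]]$. Put $t=0$.
\end{proof}

\begin{rmk}\label{rmk:sharp}
No constant independent of $n$ would do. Let $F^D=0$ in a torsion free ring with a derivation $\partial$. Induction on $k$ gives the classical identity $F^{D-k}(\partial F)^{2k-1}=0$ for $1\le k\le D$. Apply this with $k=D$ to all derivations $\sum c_j\,\partial/\partial t_j$, $c_j\in\Z$, and polarize. We see that any product of $2D-1$ coefficients of linear terms is a torsion element of $A_{\N^n,D}$. On the other hand, $\sum\epsilon_jt_j$ has square zero over $\mathbb F_2[\epsilon_1,\ldots,\epsilon_n]/(\epsilon_1^2,\ldots,\epsilon_n^2)$, while $\epsilon_1\cdots\epsilon_n\ne0$. So for $d=2$, an exponent $D$ can replace $C_nd$ only if $2D-1>n$.
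\end{rmk}

\subsection{Proof of Theorem~\ref{thm:key}}\label{subsect:proof}

Multiplication by a monomial identifies the rings attached to $\Lambda$ and to its translates. By Lemma~\ref{lem:shift}, we may thus assume that $\Lambda$ is as in Subsection~\ref{subsect:denom}. We take $\Lambda'$ and the rest of the notation from there. Let $f$ be the universal series over $A:=A_{\Lambda,d}$, let $h$ be as in Proposition~\ref{prop:estimate}, and put
$$
D:=10\,hJ^n=C_nd\,.
$$

\medskip

{\it Step 1.} Assume that the theorem fails. The torsion ideal is homogeneous, so there are $\theta\in P_{\Lambda'}(m,\tau)$ and an integer $N\ne0$ such that $N\theta\in I_{\Lambda',D}$ and the image of $\theta$ in $A$ is non-zero. Clearly, $m\ge D$.

The homogeneous parts of $A$ are finitely generated Abelian groups. Hence there are a prime power $p^r$ and an additive map $\chi\colon A\to\Z/p^r$ that is non-zero on the image of $\theta$ and vanishes on all homogeneous parts except that of degree $m$ and weight $\tau$. Lift $\chi$ to $\gamma\colon P_\Lambda(m,\tau)\to\Z$, and regard $\gamma$ also as a map on $P_{\Lambda'}(m,\tau)$. Then
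\begin{equation}\label{eq:contra}
v(\gamma(\theta))\le r-1\,.
\end{equation}
Put
$$
\tilde g:=\sum_{l^1+\ldots+l^m=\tau}\gamma(a_{l^1}\cdots a_{l^m})\,[l^1]\otimes\ldots\otimes[l^m]\in Q^{\otimes m}\,,\qquad l^i\in\Lambda\,.
$$
This polynomial has weight $\tau$ and $\xi(\tilde g)=g_\gamma$, where $\xi$ is applied in each factor.

Let $L$ be the largest degree of a monomial of weight $\tau$ in $Q^{\otimes m}$. We specify the parameters of Subsection~\ref{subsect:denom}:
$$
\eps:=1/(L+3)\,,\qquad b:=r+v(N)\,.
$$
Let $\Bc$ and $Y$ be as in Subsection~\ref{subsect:glue}, with the variables $p^{-\eps}t_j^{(i)}$ and $u_{j,k}^{(i)}$, $1\le i\le m$. A point $x$ of $Y$ gives points $x_1,\ldots,x_m$ of $Q$. For $S\subset\{1,\ldots,m\}$, denote the complement by $S^c$ and put
$$
F_S:=\prod_{i\in S}\tilde f(x_i)\in A\otimes V/p^r\,.
$$
Extending $\chi$ by $V$-linearity, we have $\chi(F_SF_{S^c})=\tilde g(x)$ in $V/p^r$.

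\medskip

{\it Step 2.} We construct a gauge. For $I\subset\{1,\ldots,m\}$, consider the matrix with entries $(t^{(i)})^k$, where $i\in I$ and $k\in\{0,\ldots,m-1\}^n$. Let $\delta_I$ be the minimum of $mb$ and of the valuations of its minors of size $|I|$. This is a gauge on $Y$, equal to zero if $|I|\le1$. For admissible $\omega$, we have
\begin{equation}\label{eq:length}
\ell(\omega)=\max_I\big(\omega(I)-\delta_I\big)\,.
\end{equation}
Indeed, the length of the cokernel of $V[t]\to\prod V/p^{\omega_i}$ is the least valuation of a maximal minor of its presentation matrix, which is $\min_I(\delta_I+\omega(I^c))$. The cut-off $mb$ does not affect this minimum, since $\omega_i\le b$. In particular, $\omega_i\le\ell(\omega)$ for all $i$.

For a positive integer $H$, put
$$
\varphi_{S,H}(x):=\max_{\omega\text{ admissible}}\big(\omega(S)-H\ell(\omega)\big)\,.
$$
By \eqref{eq:length} and the duality theorem of linear programming, this is the minimum of $\sum_Iy_I\delta_I(x)+\sum_iz_i\kappa(x_i)$ over the polyhedron
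$$
y_I\ge0\,,\quad z_i\ge0\,,\quad \sum_Iy_I=H\,,\quad z_i+\sum_{I\ni i}y_I\ge1\ \text{ for }i\in S\,.
$$
The polyhedron is rational and independent of $x$, and the minimum is attained at one of its finitely many vertices. Hence $\varphi_{S,H}$ is a gauge defined by polynomials. Define $\Sm$-invariant gauges
$$
\varphi:=\varphi_{\{1,\ldots,m\},\,5h}\,,\qquad \rho:=\varphi/32n\,.
$$

Call $S$ \emph{balanced} at $x$ if both $\varphi_{S,2h}$ and $\varphi_{S^c,2h}$ are at least $\varphi/2$ at $x$. Balanced sets have two properties.
\begin{itemize}
\item[(a)] They exist at every point. Take $\omega$ that computes $\varphi$. Distributing the indices one at a time, we find $S$ with $|\omega(S)-\omega(S^c)|\le\max_i\omega_i\le\ell(\omega)$. Then $\omega(S)-2h\ell(\omega)\ge\frac12\big(\sum_i\omega_i-(4h+1)\ell(\omega)\big)\ge\varphi/2$, and similarly for $S^c$.
\item[(b)] If a balanced set $S$ is a disjoint union of $S_1$ and $S_2$, then $F_{S_1}$ or $F_{S_2}$ is divisible by $p^\rho$. Take $\omega$ that computes $\varphi_{S,2h}$, and suppose that $\omega(S_1)\ge\omega(S_2)$. Then $\omega(S_1)-h\ell(\omega)\ge\varphi/4$, and Proposition~\ref{prop:estimate} applies.
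\end{itemize}

\medskip

{\it Step 3.} We construct a canonical lift of $\tilde g(x)\bmod p^r$. Let $S$ be balanced at $x$. By (b), we can write $F_S=p^\rho F'_S$ and $F_{S^c}=p^\rho F'_{S^c}$. The quotients are not unique. However, the element
$$
\Psi:=p^\rho F'_SF'_{S^c}=F_SF'_{S^c}=F'_SF_{S^c}
$$
depends on neither of them, as the last two expressions show.

Nor does $\Psi$ depend on $S$. Let $T$ be another balanced set. Arrange the intersections of $S,S^c$ with $T,T^c$ in a $2\times2$ table. By (b), each row and each column contains a cell whose product is divisible by $p^\rho$. Hence two such cells lie on a diagonal. Replacing $T$ by $T^c$ if necessary, we may assume that they are $S\cap T$ and $S^c\cap T^c$. Then both $S$ and $T$ give
$$
\Psi=p^\rho\,F'_{S\cap T}\,F'_{S^c\cap T^c}\,F_{S\cap T^c}\,F_{S^c\cap T}\,.
$$

Since $\chi(\Psi)\in V/p^r$, we obtain a well-defined element
$$
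\Phi(x):=p^\rho\chi(\Psi)\in p^\rho V/p^{\rho+r}V\,.
$$
It does not change when $p^\rho$ is multiplied by a unit. By construction, $\Phi(\sigma x)=\Phi(x)$ for $\sigma\in\Sm$, and $\Phi(x)\equiv\tilde g(x)\pmod{p^r}$.

\medskip

{\it Step 4.} We show that $\Phi$ is locally a polynomial, and glue. Write $A/p^r=\bigoplus_\alpha(\Z/p^{r_\alpha})\,\mathbf e_\alpha$ with homogeneous $\mathbf e_\alpha$. There are polynomials $g_{S,\alpha}\in Q^{\otimes m}$ such that $F_S=\sum_\alpha\mathbf e_\alpha\otimes g_{S,\alpha}(x)$ at all points. By (N1), the set $\Omega$ of all $\alpha$ such that $\chi(\mathbf e_\alpha\mathbf e_{\alpha'})\ne0$ for some $\alpha'$ is finite. Lift the elements $\chi(\mathbf e_\alpha\mathbf e_{\alpha'})$ to integers $\chi_{\alpha\alpha'}$.

For a triple $\iota=(S,\Omega_1,\Omega_2)$ with $\Omega_1,\Omega_2\subset\Omega$, consider the following conditions on $x$:
\begin{itemize}
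\item $S$ is balanced;
\item $v(g_{S,\alpha})\ge\rho$ for $\alpha\in\Omega_1$, and $v(g_{S,\alpha})\ge r_\alpha$ for $\alpha\in\Omega\smallsetminus\Omega_1$;
\item the same holds for $S^c$ and $\Omega_2$.
\end{itemize}
Each condition bounds a gauge from above by finitely many expressions of the form $v(g)/k$, where $g$ is a polynomial. So the conditions define a finite union $Y_\iota$ of rational subsets of $Y$. By (a) and (b), every point lies in some $Y_\iota$. All the $Y_\iota$ are pulled back from one finite-dimensional rigid polydisc, where classical points are dense for the constructible topology \cite[\S\,4]{Hub}. Therefore the $Y_\iota$ cover the adic space $Y$.

At a point of $Y_\iota$, we can choose $F'_S$ with coordinates $g_{S,\alpha}/p^\rho$ for $\alpha\in\Omega_1$ and $0$ for $\alpha\in\Omega\smallsetminus\Omega_1$, and similarly for $F'_{S^c}$. Thus $\Phi$ is represented on $Y_\iota$ by the polynomial
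$$
\Phi_\iota:=\sum_{\alpha\in\Omega_1,\ \alpha'\in\Omega_2}\chi_{\alpha\alpha'}\,g_{S,\alpha}\,g_{S^c,\alpha'}\,.
$$
By Step 3, these polynomials satisfy the hypotheses of Proposition~\ref{prop:glue}. We obtain an $\Sm$-invariant element $G\in\Bc$ such that
\begin{equation}\label{eq:G}
v(G)\ge\rho\ \text{ at all points}\,,\qquad G-p^\eps\tilde g\in p^r\Bc^\circ\,.
\end{equation}

\medskip

{\it Step 5.} We bound $\rho$ near the diagonal. At a point $x$, put
$$
w:=\min\big\{Jv(t_j^{(i)}-t_j^{(1)}),\ \kappa(x_i)\ \mid\ 1\le i\le D,\ 1\le j\le n\big\}\,.
$$
Take $\omega_i=w$ for $i\le D$ and $\omega_i=0$ for $i>D$. The corresponding image of $V[t]$ is spanned by the monomials in $t_j-t_j(x_1)$ whose exponents are all less than $J$. Hence $\ell(\omega)\le J^nw$ and $\varphi\ge(D-5hJ^n)w=Dw/2$. Thus $v(G)\ge Dw/64n$.

Apply Corollary~\ref{cor:skoda} to the functions $p^b$, $t_j^{(i)}-t_j^{(1)}$, and $q_{j,k}^{(i)}$, where $i\le D$ and $k\le k_0$. Their coefficients are $D/64n$, $DJ/64n$, and $DM_k/64n$, respectively. Since $\sum_{k\ge1}1/M_k=1/J$, the sum of the reciprocals is at most
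$$
\frac{64n}{D}\Big(1+\frac{nD}{J}+\frac{nD}{J}\Big)=\frac{64n}{D}+\frac12\le1\,.
$$
We obtain $H\in\Bc^\circ$ such that
\begin{equation}\label{eq:division}
p^\eps G-p^bH\in\big(t_j^{(i)}-t_j^{(1)},\ q_{j,k}^{(i)}\ \mid\ i\le D,\ k\le k_0\big)\,\Bc\,.
\end{equation}

\medskip

{\it Step 6.} We return to polynomials. For $F\in\Bc$, let $F_\tau\in\Cp\otimes Q^{\otimes m}$ be the finite sum of the terms of $F$ that have integral exponents and weight $\tau$. If $y\in Q^{\otimes m}$ has weight $\tau'$, then $(yF)_\tau=yF_{\tau-\tau'}$. If $F\in\Bc^\circ$, then the coefficients of $F_\tau$ as a polynomial in $t$ and $u$ have valuation at least $-L\eps$.

The Laurent polynomial $\xi(G_\tau)$ is symmetric of weight $\tau$, with exponents in $(\Lambda')^m$. By Lemma~\ref{lem:dual}, it equals $g_{\gamma'}$ for some $\gamma'\colon P_{\Lambda'}(m,\tau)\to\Cp$. By \eqref{eq:division}, its restriction to $t^{(1)}=\ldots=t^{(D)}$ coincides with that of $p^{b-\eps}\xi(H_\tau)$. Since $N\theta\in I_{\Lambda',D}$, Lemma~\ref{lem:dual} gives
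$$
v(\gamma'(\theta))\ge b-(L+1)\eps-v(N)=r-(L+1)\eps\,.
$$
On the other hand, \eqref{eq:G} gives $v\big(\gamma'(\theta)-p^\eps\gamma(\theta)\big)\ge r-L\eps$. Therefore
$$
v(\gamma(\theta))\ge r-(L+2)\eps>r-1\,.
$$
This contradicts \eqref{eq:contra} and proves the theorem. \qed

\section{Relation to other loop functors and to the symbol}\label{sect:appl}

\subsection{Automorphisms and formal loop spaces}

Let $\nu\colon L^n\gm\to\underline\Z^n$ be the projection given by \eqref{eq:decomp}.

\begin{corol}\label{cor:aut}
The functor that sends $A$ to the group of continuous automorphisms of the $A$-algebra $\LL^n(A)$ is ind-flat over $\Z$.
\end{corol}
\begin{proof}
By \cite{GO2}, such automorphisms correspond bijectively to collections $\phi_1,\ldots,\phi_n\in\LL^n(A)^*$, the images of the variables, for which the matrix $(\nu(\phi_1),\ldots,\nu(\phi_n))$ is upper triangular with ones on the diagonal. So the functor is the product of $\underline\Z^{n(n-1)/2}$ and of $n$ copies of $\gm\times\vv_{n,+}\times\vv_{n,-}$. Apply Theorem~\ref{thm:flat}.
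\end{proof}

Let $\LL^n(A)^\natural$ be the subring of $\LL^n(A)$ formed by the series whose part $\sum_{l<0}a_lt^l$ is nilpotent. It is the sum of $\LL^n(A)_{\ge0}$ and the nilradical. The \emph{formal iterated loop space} of an affine scheme $X$ is the functor $A\mapsto X(\LL^n(A)^\natural)$. For $n=1$, it was introduced in \cite{KV}.

\begin{theor}\label{thm:KV}
For any ring $R$, the formal iterated loop space of any smooth affine $R$-scheme $X$ is ind-flat over $R$.
\end{theor}
\begin{proof}
The constant term defines a surjective homomorphism $\LL^n(A)^\natural\to A_{\rm red}$. Formal power series converge at elements of its kernel, see \cite[\S\,3.3]{GO1}. Hence this kernel is a Henselian ideal.

Suppose that there is an \'etale map $X\to\Ab^e_R$. Then a point of $X$ over $\LL^n(A)^\natural$, as well as over $A$, is the same as a point of $\Ab^e_R$ over that ring together with a lift to $X$ of its image over $A_{\rm red}$. Separating the constant terms of the $e$ coordinates, we identify our functor with $X\times(\vv_{n,+}\times\vv_{n,-})^e$. It is ind-flat over $R$ by Theorem~\ref{thm:flat}.

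In general, embed $X$ in $\Ab^e_R$ and split the normal sequence. The splitting defines a map from the total space of the normal bundle to $\Ab^e_R$, which is \'etale on an affine neighborhood of the zero section. The scheme $X$ is a retract of this neighborhood. So our functor is a retract of an ind-flat functor $F$. It is then the direct limit of $F\to F\to\ldots$ along an idempotent, and ind-flat functors are closed under filtered direct limits.
\end{proof}

\begin{rmk}\label{rmk:limits}
For full loop spaces, smoothness is not enough, even when $n=1$. Let $X=\Spec\big(\Z[y,(1+py)^{-1}]\big)$. Suppose that the point $t^{-1}\in X\big(\mathbb F_p((t))\big)$ lifts to $y\in B((t))$ with $B$ torsion free. Localize $B$ at the kernel of $B\to\mathbb F_p$. Then $\nu(1+py)=0$, so the coefficient of $t^{-1}$ in $py$, and hence in $y$, is nilpotent. This is absurd. Our proof does not decide whether $L^nG$ is ind-flat for $n\ge2$ and a non-abelian Chevalley group $G$.
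\end{rmk}

\subsection{The Contou-Carr\`ere symbol}

Let $CC_n$ be the higher-dimensional Contou-Carr\`ere symbol of \cite{GO1}, and put $(L^n\gm)^\sharp:=(1+\Nil)\times\vv_{n,+}\times\vv_{n,-}$.

\begin{corol}\label{cor:CC}
Let $A$ be any ring and let $f_0,\ldots,f_n\in\LL^n(A)^*$, where $f_0\in(L^n\gm)^\sharp(A)$. There are a torsion free ring $B$, a homomorphism $B\to A$, and preimages $g_i\in\LL^n(B)^*$ of the $f_i$ such that $g_0\in(L^n\gm)^\sharp(B)$. For any such choice, the element
$$
\exp\,\res\Big(\log(g_0)\,\frac{dg_1}{g_1}\wedge\ldots\wedge\frac{dg_n}{g_n}\Big)\in B\otimes\Q
$$
belongs to $B$, and its image in $A$ equals $CC_n(f_0,\ldots,f_n)$.
\end{corol}
\begin{proof}
The functor $(L^n\gm)^\sharp\times(L^n\gm)^n$ is ind-flat by Theorem~\ref{thm:flat}, which gives the preimages. By \cite[Theor.\,8.17]{GO1}, the displayed element is the symbol of $g_0,\ldots,g_n$ over $B\otimes\Q$. It remains to use functoriality of $CC_n$ for the embedding $B\subset B\otimes\Q$ and for $B\to A$.
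\end{proof}

\end{document}
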